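\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\calclayout

\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\hyp}{\mathit{hyper}_p\text{-}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title[Dress induction and linear independence]{Dress induction and linear independence\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

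\begin{abstract}
We give an elementary proof of the theorem of Hambleton, Taylor and Williams that a Green ring and its Burnside quotient have the same Dress generating sets. The structure theory of the Burnside ring is replaced by a count of linearly independent vectors over $\bF_p$.
\end{abstract}

\maketitle

\section{Introduction}

The induction theorems of Artin and Brauer express the trivial character of a finite group $G$ in terms of characters induced from a restricted class of subgroups. Solomon \cite{solomon} showed that permutation characters suffice, provided that all hyperelementary subgroups are allowed. In the axiomatic theory of Green \cite{green} and Dress \cite{dress73}, \cite{dress75}, the character ring becomes an arbitrary Green ring $\cG$, and the part of the permutation characters is played by the \emph{Burnside quotient Green ring} $\cA_\cG$.

Hambleton, Taylor and Williams proved that $\cG$ and $\cA_\cG$ have the same hyperelementary induction properties \cite[Theorem A]{htw}. The result also appears in \cite[Theorem 1.6]{h}, and Bak \cite{bak} obtained a closely related equivalence under a hypothesis on torsion. Our purpose is to give a simpler proof (see Definition \ref{def:generating} and Theorem \ref{thm:main}).

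\begin{thma}
Let $G$ be a finite group, $\cG$ a Green ring for $G$, and $X$ a finite $G$-set. Then $\cG$ has $X$ as a Dress generating set if and only if $\cA_\cG$ does.
\end{thma}

The proof in \cite{htw} quotes a decomposition theorem of Dress \cite[p.~207]{dress73}, and this is where the difficulty lies. The usual proofs of Dress's theorem embed the Burnside ring in a product of copies of $\bZ$, and study its prime ideals or idempotents by means of congruences and Sylow's theorem. We use none of this. Instead, we regard an $n$-dimensional representation $V$ over $\bF_p$ as a finite set with a group action, and form the element
$$\theta=([V]-p)([V]-p^2)\cdots([V]-p^n)$$
of the Burnside ring. After restriction to the stabilizer of a non-zero vector, $\theta$ is the set of ways to extend that vector to a list of $n+1$ independent vectors, so it is zero. If the whole group fixes only the origin, then the coefficient of the one-point set in $\theta$ is prime to $p$. These two facts, with an induction on the order of a subgroup, prove the theorem.

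Section \ref{sec:green} contains the definitions and their formal consequences. Theorem A is proved in Section \ref{sec:generating}, without appeal to any earlier induction theorem, and Remark \ref{rem:compare} compares the argument with previous work. In Section \ref{sec:computation} we recover Dress's theorem for all Mackey functors.

\section{Green rings}\label{sec:green}

We fix notation, following Dress \cite{dress75}. All groups acting on sets, and all the sets on which they act, are finite. The one-point set is denoted by $\bullet$, and a subscript $(p)$ denotes tensor product with $\bZ_{(p)}$.

\subsection{Mackey functors and Green rings}
A \emph{Mackey functor} $\cM$ for $G$ assigns an abelian group $\cM(S)$ to each $G$-set $S$, and functorial homomorphisms $f_*\colon \cM(S)\to\cM(T)$ and $f^*\colon\cM(T)\to\cM(S)$ to each $G$-map $f\colon S\to T$. There are two axioms.

\smallskip\noindent
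\textbf{(M1)} Given $f\colon S_1\to T$ and $g\colon S_2\to T$, we have $g^*f_*=(q_2)_*q_1^*$, where $q_i\colon S_1\times_T S_2\to S_i$ are the projections.

\smallskip\noindent
\textbf{(M2)} The restriction maps identify $\cM(S_1\sqcup S_2)$ with $\cM(S_1)\oplus\cM(S_2)$.

\smallskip
A \emph{Green ring} is a Mackey functor $\cG$ in which each $\cG(S)$ is an associative ring with unit $1_S$, each $f^*$ is a unital ring homomorphism, and the Frobenius formulas
$$x\, f_*(y)=f_*(f^*(x)\, y),\qquad f_*(y)\, x=f_*(y\, f^*(x))$$
hold. Commutativity is not assumed. If $\cG$ is a Green ring, so is $\cG_{(p)}$.

\begin{lemma}\label{lem:frobenius}
Let $\cG$ be a Green ring and $\pi\colon Y\to\bullet$ the projection. If $1_\bullet$ lies in the image of $\pi_*\colon\cG(Y)\to\cG(\bullet)$, then $\pi_*$ is surjective and $\pi^*\colon\cG(\bullet)\to\cG(Y)$ is injective.
\end{lemma}

\begin{proof}
If $1_\bullet=\pi_*(y)$, then $x=\pi_*(\pi^*(x)\,y)$ for every $x\in\cG(\bullet)$.
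\end{proof}

\subsection{The Burnside ring}\label{sub:burnside}
For a group $H$ and an $H$-set $S$, let $A(H;S)$ be the Grothendieck ring of $H$-sets over $S$, under disjoint union and fibre product. Composition defines $f_*$ and pullback defines $f^*$. We write $A(H)=A(H;\bullet)$; this ring is spanned by the orbits $[H/K]$. For $\pi\colon Y\to\bullet$, the ring homomorphism $\pi^*\colon A(H)\to A(H;Y)$ sends $[T]$ to $[Y\times T\to Y]$.

For $H\leq G$, the additive map $\Ind_H^G\colon A(H)\to A(G)$ sends $[T]$ to $[G\times_H T]$, and hence $[H/K]$ to $[G/K]$. If $Y$ is a $G$-set, there is also an additive map $\Ind_H^G\colon A(H;Y)\to A(G;Y)$, which replaces $f\colon E\to Y$ by the $G$-map $G\times_HE\to Y$, $[g,e]\mapsto gf(e)$. The bijection $G\times_H(Y\times T)\to Y\times(G\times_HT)$ given by $[g,(y,t)]\mapsto(gy,[g,t])$ shows that
\begin{equation}\label{eq:ind}
\pi^*\circ\Ind_H^G=\Ind_H^G\circ\,\pi^*.
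\end{equation}

\subsection{The Burnside quotient}
The Green ring $\cA(S)=A(G;S)$ acts on every Mackey functor by $[f\colon T\to S]\cdot x=f_*f^*(x)$. For a Green ring $\cG$, the \emph{Burnside quotient Green ring} is defined in \cite[\S2]{htw} as $\cA_\cG=\cA/I_\cG$. Here $I_\cG(S)$ consists of those $a\in\cA(S)$ for which $\varphi_*(a)$ and $\psi^*(a)$ act as zero on $\cG(T)$ and $\cG(U)$, for all $G$-maps $\varphi\colon S\to T$ and $\psi\colon U\to S$.

Let $\iota\colon\cA\to\cG$ be the unit map, $\iota[f\colon T\to S]=f_*(1_T)$. It commutes with the covariant maps by functoriality, and with the contravariant maps by (M1). The Frobenius formula gives $a\cdot x=\iota(a)x$.

\begin{lemma}\label{lem:image}
We have $I_\cG=\ker\iota$, so that $\cA_\cG$ is identified with $\iota(\cA)\subseteq\cG$.
\end{lemma}

\begin{proof}
If $a\in I_\cG(S)$, then $\iota(a)=a\cdot1_S=0$. If $\iota(a)=0$, then $\varphi_*(a)$ and $\psi^*(a)$ act as multiplication by $\varphi_*\iota(a)=0$ and $\psi^*\iota(a)=0$.
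\end{proof}

\section{Dress generating sets}\label{sec:generating}

Let $p$ be a prime, and let $O^p(H)$ be the smallest normal subgroup of $H$ with $p$-power index. It is characteristic in $H$, so $O^p(O^p(H))=O^p(H)$. In other words, every homomorphism from $O^p(H)$ to a $p$-group is trivial. Also, $O^p(K)\leq O^p(H)$ whenever $K\leq H$.

For a $G$-set $X$, the subgroups $H\leq G$ with $X^{O^p(H)}\neq\emptyset$ therefore form a family, closed under conjugation and passage to subgroups. The $G$-set $Y=\hyp X$ has one orbit $G/H$ for each conjugacy class of maximal members of this family. Thus $Y^H\neq\emptyset$ exactly when $X^{O^p(H)}\neq\emptyset$, and consequently
\begin{equation}\label{eq:closed}
Y^H=\emptyset\quad\Longrightarrow\quad Y^{O^p(H)}=\emptyset .
\end{equation}

\begin{definition}[{\cite[\S3]{htw}}]\label{def:generating}
We call $X$ a \emph{Dress generating set} for a Green ring $\cG$ if, for every prime $p$, the map $\pi_*\colon\cG_{(p)}(\hyp X)\to\cG_{(p)}(\bullet)$ is onto.
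\end{definition}

The following construction is the main step.

\begin{lemma}\label{lem:key}
Let $H$ be a group, and let $\pi\colon Y\to\bullet$ be the projection of an $H$-set with $Y^{O^p(H)}=\emptyset$. Then there is an element
$$\theta=c\,[H/H]+\sum_{K\lneq H}m_K[H/K]\ \in A(H),$$
with $c$ prime to $p$, such that $\pi^*(\theta)=0$ in $A(H;Y)$.
\end{lemma}

\begin{proof}
Put $N=O^p(H)$, let $W=\bF_p[Y]$ be the permutation module, and consider the $H$-module
$$V=W/W^N.$$
The image $\bar y\in V$ of each $y\in Y$ is non-zero, since $N$ moves $y$. Moreover $V^N=0$. Indeed, if $w\in W$ represents an element of $V^N$, then $g\mapsto gw-w$ takes $N$ into $W^N$. This map is a homomorphism, because $N$ acts trivially on $W^N$, and its target is a $p$-group. Hence it is zero, and $w\in W^N$.

Let $n=\dim V$. Regard $V$ as a finite $H$-set, and define
$$\theta=\prod_{k=1}^n\bigl([V]-p^k\bigr).$$
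The orbits $[H/K]$ with $K\neq H$ span an ideal of $A(H)$. Since $V^H=\{0\}$, we have $[V]\equiv1$ modulo this ideal. So $\theta$ has the required form, with $c=\prod_{k=1}^n(1-p^k)$.

For $0\leq k\leq n$, consider the following $H$-set over $Y$:
$$F_k=\{(y,v_1,\dots,v_k)\in Y\times V^k\mid \bar y,v_1,\dots,v_k\text{ are linearly independent}\}.$$
Then $F_0=Y$ and $F_n=\emptyset$. For $k\geq1$, a point $(y,v_1,\dots,v_{k-1},v)$ of $F_{k-1}\times V$ either belongs to $F_k$, or satisfies
$$v=\lambda_0\bar y+\lambda_1v_1+\dots+\lambda_{k-1}v_{k-1}$$
for a unique $\lambda\in\bF_p^k$. The action of $H$ is linear, so it does not change $\lambda$. Therefore $F_{k-1}\times V$ is the disjoint union of $F_k$ and $p^k$ copies of $F_{k-1}$, as an $H$-set over $Y$. This says that
$$[F_{k-1}]\cdot\pi^*\bigl([V]-p^k\bigr)=[F_k]\quad\text{in }A(H;Y).$$
Starting from $[F_0]=1$, we obtain $\pi^*(\theta)=[F_n]=0$.
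\end{proof}

We deduce Dress's decomposition of the Burnside ring.

\begin{proposition}\label{prop:dress}
Let $Y=\hyp X$, with projection $\pi\colon Y\to\bullet$. Then
$$\cA_{(p)}(\bullet)=\ker\pi^*+\Image\pi_*.$$
\end{proposition}

\begin{proof}
Let $J$ be the $\bZ_{(p)}$-module on the right. We prove that $[G/H]\in J$ by induction on $|H|$. If $Y^H\neq\emptyset$, there is a $G$-map $G/H\to Y$, and so $[G/H]\in\Image\pi_*$. Otherwise, \eqref{eq:closed} allows us to apply Lemma \ref{lem:key} to the $H$-set $Y$. By \eqref{eq:ind}, the element
$$\Ind_H^G(\theta)=c\,[G/H]+\sum_{K\lneq H}m_K[G/K]$$
lies in $\ker\pi^*$. Each $[G/K]$ in the sum is in $J$ by induction, and $c$ is a unit in $\bZ_{(p)}$. Hence $[G/H]\in J$.
\end{proof}

We can now prove Theorem A, one prime at a time.

\begin{theorem}\label{thm:main}
Let $\cG$ be a Green ring, $X$ a $G$-set, $p$ a prime and $Y=\hyp X$. Then $\pi_*\colon\cG_{(p)}(Y)\to\cG_{(p)}(\bullet)$ is onto if and only if $\pi_*\colon(\cA_\cG)_{(p)}(Y)\to(\cA_\cG)_{(p)}(\bullet)$ is onto. In particular, $\cG$ and $\cA_\cG$ have the same Dress generating sets.
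\end{theorem}

\begin{proof}
By Lemma \ref{lem:image} and exactness of localization, $(\cA_\cG)_{(p)}$ is the image of $\iota\colon\cA_{(p)}\to\cG_{(p)}$. This image contains $1_\bullet$, so surjectivity of the second map implies that of the first, by Lemma \ref{lem:frobenius}.

Conversely, suppose that the first map is onto. Then $\pi^*$ is injective on $\cG_{(p)}(\bullet)$ by Lemma \ref{lem:frobenius}. Since $\pi^*\iota=\iota\pi^*$, the map $\iota$ vanishes on $\ker\pi^*\subseteq\cA_{(p)}(\bullet)$. Proposition \ref{prop:dress} now gives
\[
\iota\bigl(\cA_{(p)}(\bullet)\bigr)=\iota\bigl(\pi_*\cA_{(p)}(Y)\bigr)=\pi_*\bigl(\iota\,\cA_{(p)}(Y)\bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Lemmas \ref{lem:frobenius} and \ref{lem:image} are standard, the statement of Proposition \ref{prop:dress} is due to Dress, and the passage from it to Theorem \ref{thm:main} is essentially that of \cite{htw}. What is different here is the proof of Proposition \ref{prop:dress}. This step cannot be bypassed: for $Y=\hyp X$, the proposition is the $p$-local conclusion of Theorem A for the Green ring $T\mapsto\cA(Y\times T)$ and its generating set $Y$.

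The earlier proofs known to us rest on three facts:
\begin{enumerate}
\item the marks $T\mapsto|T^K|$ embed the Burnside ring in a product of copies of $\bZ$;
\item the marks at $K$ and at $L=O^p(K)$ are congruent modulo $p$;
\item if $P/L$ is a Sylow $p$-subgroup of $N_G(L)/L$, then $|(G/P)^L|$ is prime to $p$.
\end{enumerate}
One then concludes using prime ideals (see \cite{dress69}, \cite{dress73}, \cite[Chap.~6]{tomdieck}) or idempotents (see \cite{yoshida}). That last stage can be shortened by arguing with integer-valued functions, as in the proof of Solomon's theorem through Banaschewski's lemma \cite[Chap.~8]{isaacs}, but (1)--(3) are still required. Lemma \ref{lem:key} removes all three, together with the last stage. The only group theory left is the definition of $O^p$.

The ingredients of Lemma \ref{lem:key} are familiar in other settings. The equation $V^N=0$ expresses the vanishing of $H^1(N;\bF_p)$. The recursion for $F_k$ is the classical computation of the order of $GL_n(\bF_p)$, performed equivariantly; compare the Burnside ring calculations in \cite[\S10.3]{hs}. Polynomials in the class of a single $G$-set are used for induction purposes, by way of marks, in \cite[\S4]{bps}. We have not seen these ingredients combined to prove Dress's theorem.
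\end{remark}

\begin{example}[The symmetric group $S_3$]
Take $G=H=S_3$, $p=2$ and $X=G/1$, so that $Y=G/C_2$. Then $V$ is a plane over $\bF_2$ whose non-zero vectors form a copy of $Y$. With $s=[Y]$, we have $[V]=1+s$ and $s^2=s+[G/1]$. Hence
$$\theta=(s-1)(s-3)=3-3[G/C_2]+[G/1].$$
So whenever $\cG_{(2)}(Y)\to\cG_{(2)}(\bullet)$ is onto, the unit of $\cG_{(2)}(\bullet)$ is the image of $[G/C_2]-\frac13[G/1]$.
\end{example}

\section{Computation of Mackey functors}\label{sec:computation}

Proposition \ref{prop:dress} also yields the general form of Dress's theorem \cite[p.~207]{dress73}, and the induction formula of \cite[Theorem 1.8]{h}. For a Mackey functor, we write $\Ind_H^G$ and $\Res_G^H$ for the two maps associated to $G/H\to\bullet$.

\begin{corollary}\label{cor:formula}
Let $Y=\hyp X$, and let $\cF$ be the family of subgroups with a fixed point in $Y$. There are coefficients $a_H\in\bZ_{(p)}$, for $H\in\cF$, such that
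$$x-\sum_{H\in\cF}a_H\Ind_H^G\Res_G^H(x)\ \in\ \ker\bigl(\pi^*\colon\cM_{(p)}(\bullet)\to\cM_{(p)}(Y)\bigr)$$
for every Mackey functor $\cM$ and every $x\in\cM_{(p)}(\bullet)$. In particular,
$$\cM_{(p)}(\bullet)=\ker\bigl(\cM_{(p)}(\bullet)\to\cM_{(p)}(X)\bigr)+\Image\bigl(\cM_{(p)}(Y)\to\cM_{(p)}(\bullet)\bigr).$$
\end{corollary}

\begin{proof}
Every orbit of a $G$-set over $Y$ has isotropy in $\cF$. By Proposition \ref{prop:dress}, we can therefore write $1=u+\sum_{H\in\cF}a_H[G/H]$ in $\cA_{(p)}(\bullet)$, with $\pi^*(u)=0$. The displayed difference is $u\cdot x$, and (M1) gives $\pi^*(u\cdot x)=\pi^*(u)\cdot\pi^*(x)=0$. The last assertion follows because $X$, and each $G/H$ with $H\in\cF$, admits a $G$-map to $Y$.
\end{proof}

If $\cM$ is a Green module over a Green ring with Dress generating set $X$, the argument of Lemma \ref{lem:frobenius} shows that $\pi^*$ is injective on $\cM_{(p)}(\bullet)$. In that case Corollary \ref{cor:formula} becomes
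$$x=\sum_{H\in\cF}a_H\Ind_H^G\Res_G^H(x),$$
with coefficients depending only on $G$, $p$ and $\cF$.

\end{document}
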